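\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{lem*}{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{Milne's correcting factor and a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morin proved that Milne's correcting factor of a smooth proper scheme over a finite field is the multiplicative Euler characteristic of its Hodge-truncated derived de Rham complex over $\Z$. We obtain this from the definition of derived exterior powers, by summing a geometric series.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety over a finite field $\F_q$ of characteristic $p$, and let $n$ be an integer. Under the Tate conjecture, Milne (\cite{Milne86} Theorem 0.1) determined the leading term of $\zeta(X,s)$ at $s=n$. In the Weil-\'etale language of Lichtenbaum \cite{Lichtenbaum05} and Geisser \cite{Geisser04}, his formula becomes
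\begin{equation}\label{zeta}
\lim_{s\rightarrow n}\zeta(X,s)\,(1-q^{n-s})^{\rho_n}=\pm\,\chi(H^*_W(X,\Z(n)),\cup e)\cdot q^{\chi(X/\F_q,\cO_X,n)},
\end{equation}
where $\rho_n=-\mathrm{ord}_{s=n}\zeta(X,s)$. The class $e\in H^1(W_{\F_q},\Z)$ sends Frobenius to $1$. Cup product with $e$ turns $H^*_W(X,\Z(n))$ into a complex, and the first factor on the right is the alternating product of the orders of its cohomology groups. The second is Milne's correcting factor, with exponent
$$\chi(X/\F_q,\cO_X,n)=\sum_{i\leq n,\,j}(-1)^{i+j}(n-i)\dim_{\F_q}H^j(X,\Omega^i_{X/\F_q}).$$

Morin \cite{Morin16} recognized this factor as the Euler characteristic of Illusie's derived de Rham complex $L\Omega^*_{X/\Z}$ modulo the step $F^n$ of its Hodge filtration. When the groups $H^i_W(X,\Z(n))$ are finitely generated, he could then express (\ref{zeta}) through the fundamental line
$$\Delta(X/\Z,n)=\mathrm{det}_{\Z}R\Gamma_W(X,\Z(n))\otimes_{\Z}\mathrm{det}_{\Z}R\Gamma(X,L\Omega^*_{X/\Z}/F^n)$$
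and its trivialization $\lambda:\R\stackrel{\sim}{\rightarrow}\Delta(X/\Z,n)\otimes\R$. The latter comes from the acyclic complex $(H^*_W(X,\Z(n))\otimes\R,\cup\theta)$, where $\theta=\log(q)\cdot e$, and from the finiteness of $H^*(X,L\Omega^*_{X/\Z}/F^n)$.

The work lies in the derived exterior powers $L\Lambda^mL_{X/\Z}$ of the cotangent complex. In \cite{Morin16} they are written as Koszul complexes of divided and exterior powers, and compared with those of the split complex $\cO_X[1]\oplus\Omega^1_{X/\F_q}$ by means of further resolutions and filtrations. Morin's second proof (\cite{Morin17} Section 3) splits $L_{X/\Z}$ on affine open subsets, computes the cohomology sheaves of $L\Lambda^mL_{X/\Z}$ there, and glues. One can also use the Koszul filtration attached to the transitivity triangle (see \cite{IllusieLCI} Section 3). Each of these routes depends on the Quillen--Illusie d\'ecalage theorem $L\Lambda^m(E[1])\simeq\Gamma^m(E)[m]$, for $E$ flat, or on its Koszul complex form (\cite{Illusie71} I.4.3.2.1, \cite{Illusie72} VIII.2.1.2).

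The proof below uses no d\'ecalage theorem, divided powers or splitting, and it computes neither the differentials nor the cohomology sheaves of $L\Lambda^mL_{X/\Z}$ for $m>1$. We add up the terms of the complex which \emph{defines} $L\Lambda^m$, and find a geometric series. Milne's weights $n-i$ then appear as the coefficients of $t/(1-t)^2$: the equation $p=0$ contributes $1/(1-t)$, and the Hodge filtration contributes $t/(1-t)$.

The passage to the graded pieces, the two-term model of $L_{X/\Z}$ and the deduction of the zeta value from \cite{Geisser04} all follow \cite{Morin16}. The formula in our lemma is an instance of the agreement between derived exterior powers and $\lambda$-operations, which goes back to Dold \cite{Dold72} (see also \cite{Lichtenbaum17} Appendix B). We prove it directly; the complex involved is the classical normalized bar construction. The contribution of this note is the observation that this count suffices.

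\begin{thm*}[Morin]
For every smooth proper $\F_q$-scheme $X$ and every integer $n$,
$$\prod_{i\in\Z}|H^i(X,L\Omega^*_{X/\Z}/F^n)|^{(-1)^i}=q^{\chi(X/\F_q,\cO_X,n)}.$$
If in addition $X$ is projective and every $H^i_W(X,\Z(n))$ is finitely generated, then
\begin{align*}
\Delta(X/\Z,n)&=\lambda\left(\log(q)^{\rho_n}\cdot\chi(H^*_W(X,\Z(n)),\cup e)^{-1}\cdot q^{-\chi(X/\F_q,\cO_X,n)}\right)\cdot\Z\\
&=\lambda\left(\zeta^*(X,n)^{-1}\right)\cdot\Z,
\end{align*}
where $\zeta^*(X,n)=\lim_{s\rightarrow n}(s-n)^{\rho_n}\zeta(X,s)$.
\end{thm*}

Our conventions are as follows. We write $\Omega^i$ for $\Omega^i_{X/\F_q}=\Omega^i_{X/\F_p}$. For a complex $C$ of Zariski sheaves on $X$ whose total hypercohomology is finite, put $\chi(C)=\prod_j|H^j(X,C)|^{(-1)^j}$. If $\chi$ is defined on two terms of an exact triangle, it is defined on the third and is multiplicative. Let $K_0(X)$ be the Grothendieck ring of vector bundles. As $X$ is proper, we get a homomorphism $\chi:K_0(X)\rightarrow\Q^{\times}$, which sends the class $[C]=\sum_k(-1)^k[C_k]$ of a bounded complex of vector bundles to $\chi(C)$. For a vector bundle $E$, set
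$$h(E)=\sum_{m\geq0}(-t)^m[\Lambda^mE]\ \in\ 1+tK_0(X)[[t]].$$
One has $h(E)=h(E')h(E'')$ for an exact sequence of vector bundles $0\rightarrow E'\rightarrow E\rightarrow E''\rightarrow0$ (\cite{Hartshorne77} II, Exercise 5.16(d)).

We also recall the definition of $L\Lambda^m$ (\cite{Illusie71} I.4.2). One represents an object of the derived category by any complex of flat modules in degrees $\leq0$, applies $\Lambda^m$ to each term of the associated Dold--Kan simplicial module, and takes the normalized complex. The $k$-th term of a normalized complex is the module of $k$-simplices modulo the images of the degeneracy maps.

Lastly, the determinant of a finitely generated abelian group $A$ of rank $r$ is the lattice $\mathrm{det}_{\Z}A=|A_{\tors}|^{-1}\cdot\Lambda^r(A/A_{\tors})$ in $\Lambda^r_{\R}(A\otimes\R)$. That of a perfect complex $C$ of abelian groups is $\bigotimes_i\mathrm{det}_{\Z}^{(-1)^i}H^i(C)$.

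\begin{proof}
The first assertion rests on the following count.

\begin{lem*}
Let $[M\rightarrow N]$ be a complex of vector bundles on $X$ in degrees $-1$ and $0$. The normalized complex $C(m)$ defining $L\Lambda^m[M\rightarrow N]$ is a bounded complex of vector bundles, and
$$\sum_{m\geq0}(-t)^m[C(m)]=\frac{h(N)}{h(M)}.$$
\end{lem*}

\begin{proof}
The Dold--Kan simplicial module has terms $E_k=N\oplus M^{\oplus k}$, with one copy of $M$ for each monotone surjection $[k]\rightarrow[1]$. Its $k$ degeneracy maps $E_{k-1}\rightarrow E_k$ are the $k$ inclusions which omit one copy of $M$. Their images in the exterior algebra $\Lambda E_k=\Lambda N\otimes(\Lambda M)^{\otimes k}$ are therefore the $k$ direct summands obtained by replacing one factor $\Lambda M$ with $\Lambda^0M$. Dividing by them leaves
$$\bigoplus_{m\geq0}C(m)_k=\Lambda N\otimes(\Lambda^{>0}M)^{\otimes k},$$
where $m$ is the total exterior degree on the right. So $C(m)_k$ is a vector bundle, it vanishes for $k>m$, and
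\[
\sum_{m\geq0}(-t)^m[C(m)]=\sum_{k\geq0}(-1)^k\,h(N)\,(h(M)-1)^k=\frac{h(N)}{h(M)}.\qedhere
\]
\end{proof}

We have $L_{\F_p/\Z}\simeq\F_p[1]$ and $L_{X/\F_p}\simeq\Omega^1$ (\cite{Illusie71} III.3.2.4 and III.3.1.2). By the transitivity triangle (\cite{Illusie71} II.2.1), the only cohomology sheaves of $L_{X/\Z}$ are $\cO_X$ in degree $-1$ and $\Omega^1$ in degree $0$. Like every perfect complex on a regular separated noetherian scheme, $L_{X/\Z}$ is represented by a bounded complex $V$ of vector bundles (\cite{TT90} 2.1.2(d) and 2.3.1(d)). Put $M=\mathrm{coker}(V^{-2}\rightarrow V^{-1})$ and $N=\ker(V^0\rightarrow V^1)$. Then $L_{X/\Z}\simeq[M\rightarrow N]$, and the image $B$ of $M$ in $N$ fits into exact sequences
$$0\rightarrow B\rightarrow N\rightarrow\Omega^1\rightarrow0,\qquad 0\rightarrow\cO_X\rightarrow M\rightarrow B\rightarrow0.$$
Since $V$ is bounded and exact in positive degrees, $N$ is a vector bundle; hence so are $B$ and $M$. The lemma gives
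$$\sum_{m\geq0}(-t)^m[C(m)]=\frac{h(B)\,h(\Omega^1)}{h(\cO_X)\,h(B)}=\frac{h(\Omega^1)}{1-t}.$$
Multiply by $t/(1-t)$ and take the coefficient of $t^n$. As $t/(1-t)^2=\sum_{r\geq0}rt^r$, the result is
\begin{equation}\label{K0}
\sum_{0\leq m<n}(-1)^m[C(m)]=\sum_{0\leq i\leq n}(-1)^i(n-i)[\Omega^i]\quad\text{in }K_0(X).
\end{equation}
The Hodge filtration of $L\Omega^*_{X/\Z}/F^n$ is finite, with graded pieces $L\Lambda^mL_{X/\Z}[-m]\simeq C(m)[-m]$ for $0\leq m<n$ (\cite{Illusie72} VIII.2.1.1.5). Thus $\chi(L\Omega^*_{X/\Z}/F^n)$ is defined, and is the value of $\chi$ on the left side of (\ref{K0}). The value of $\chi$ on the right side is $q^{\chi(X/\F_q,\cO_X,n)}$ by definition. This proves the first assertion.

\medskip

For the second assertion, write $H^i=H^i_W(X,\Z(n))$. Geisser (\cite{Geisser04} Theorems 1.2 and 1.3) proves the following for $X$ smooth and projective with all $H^i$ finitely generated: one has $H^i\otimes\Z_l\simeq H^i_{\mathrm{cont}}(X,\Z_l(n))$ for every prime $l$, the rank of $H^{2n}$ is $\rho_n$, the complex $(H^*,\cup e)$ has finite cohomology, and (\ref{zeta}) holds. The first of these facts shows that almost all $H^i$ vanish and, by the Weil conjectures, that $H^i$ is finite unless $i$ is $2n$ or $2n+1$.

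Consequently $\cup e$ embeds $H^{2n}/H^{2n}_{\tors}$ in $H^{2n+1}/H^{2n+1}_{\tors}$ with some finite index $R$. Put $T=\prod_i|H^i_{\tors}|^{(-1)^i}$. The torsion subgroups form a subcomplex of $(H^*,\cup e)$, whence
$$\chi(H^*,\cup e)=T/R.$$
Let $a$ and $b$ generate the top exterior powers of $H^{2n}/H^{2n}_{\tors}$ and $H^{2n+1}/H^{2n+1}_{\tors}$ respectively. The determinant of $\cup\theta$ sends $a$ to $\pm\log(q)^{\rho_n}R\cdot b$, which means that $a\otimes b^{-1}=\pm\lambda(\log(q)^{\rho_n}R)$. By the first assertion,
\begin{align*}
\Delta(X/\Z,n)&=T^{-1}\,q^{-\chi(X/\F_q,\cO_X,n)}\,(a\otimes b^{-1})\cdot\Z\\
&=\lambda\left(\log(q)^{\rho_n}\cdot\chi(H^*,\cup e)^{-1}\cdot q^{-\chi(X/\F_q,\cO_X,n)}\right)\cdot\Z.
\end{align*}
Since $1-q^{n-s}\sim(s-n)\log(q)$ as $s\rightarrow n$, formula (\ref{zeta}) says that the argument of $\lambda$ is $\pm\zeta^*(X,n)^{-1}$.
\end{proof}

\end{document}
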